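\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\sgn}{\operatorname{sgn}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Ratios of characteristic polynomials by interpolation]
{Averages of ratios of characteristic polynomials in polynomial ensembles via Lagrange interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Invertible polynomial ensembles describe, among other models, Gaussian random matrices with an external source. Akemann, Strahov and W\"urfel expressed the average of an arbitrary ratio of characteristic polynomials in such an ensemble as a multiple contour integral. We give a short, elementary proof of their formula. By Lagrange interpolation, each characteristic polynomial in the denominator can be traded for the deletion of one source parameter, and the formula is the iterate of this rule. Interpolation also proves, in a few lines each, their two theorems on general polynomial ensembles: Giambelli compatibility and the determinant formula for balanced ratios.
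\end{abstract}
\maketitle

\section{Introduction}

This paper is concerned with averages of characteristic polynomials in polynomial ensembles \cite{KS}. These are the biorthogonal ensembles \cite{Borodin} whose density contains a Vandermonde determinant. They arise from sums and products of random matrices and from models with an external source. Averaged ratios of characteristic polynomials determine their correlation kernel \cite{DF}, and are used in the study of eigenvector overlaps \cite{FGS} and of the QCD Dirac operator at finite temperature \cite{AW}.

For orthogonal polynomial ensembles, general ratios were computed by Fyodorov and Strahov \cite{FS} and by Baik, Deift and Strahov \cite{BDS}. Borodin, Olshanski and Strahov \cite{BOS} traced the determinantal structure of the answer to a property they called Giambelli compatibility. For polynomial ensembles, a single ratio was treated by Desrosiers and Forrester \cite{DF} and, in a chiral model with a source, by Fyodorov, Grela and Strahov \cite{FGS}.

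Akemann, Strahov and W\"urfel \cite{ASW} proved that all polynomial ensembles are Giambelli compatible. For the subclass of invertible ensembles they found a contour integral for a ratio with any number $M$ of numerators and $L\le N$ denominators, where $N$ is the number of points \cite[Theorem 2.9]{ASW}. This formula is our main subject, and theirs is the only proof of it that we know. It treats all denominators at once, by a multivariate identity from \cite{FS} that is derived from the Cauchy--Littlewood formula. The resulting sum over permutations is then reduced using cosets of $S_L\times S_{N-L}$, the signs of their representatives, and a formula for Vandermonde determinants with $L$ variables deleted.

We need none of these tools. Our starting point is the partial fraction expansion of a single denominator, as used in the proof of \cite[Proposition 1]{DF}. The point is that in an invertible ensemble it gives a closed recursion, free of signs: what remains after one denominator has been expanded is an average of the same kind, with one source parameter fewer. So the step can simply be repeated. After $L$ steps only the numerators are left, and these we absorb into the Vandermonde determinant as in \cite{ASW}.

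The paper is organised as follows. Section \ref{S:2} contains the definitions and the three theorems of \cite{ASW}, the main one in a slightly more general form (Theorem \ref{Main}). The two theorems on general polynomial ensembles are proved in Section \ref{S:3}. Section \ref{S:4}, which does not depend on Section \ref{S:3}, gives the proof of Theorem \ref{Main}. Some special cases are recorded in Section \ref{S:5}.

\section{Definitions and statement of results}\label{S:2}

\subsection{Polynomial ensembles}
For $x=(x_1,\ldots,x_K)$ we write $\Delta_K(x)=\prod_{i<j}(x_i-x_j)$, with $\Delta_0=\Delta_1=1$. If $P_i$ is a monic polynomial of degree $K-i$ for $i=1,\ldots,K$, then
\begin{equation}\label{Vdm}
\det\left[P_i(x_k)\right]_{i,k=1}^K=\Delta_K(x).
\end{equation}
A \emph{polynomial ensemble} on an interval $I\subseteq\R$ is a probability density on $I^N$ of the form
\begin{equation}\label{density}
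\mathcal{P}(x)=\frac{1}{\mathcal{Z}_N}\,\Delta_N(x)\det\left[\varphi_l(x_k)\right]_{k,l=1}^N .
\end{equation}
Those moments of the $\varphi_l$ that occur in a statement are assumed to converge absolutely. The characteristic polynomial is $D_N(z)=\prod_{n=1}^N(z-x_n)$.

Against a symmetric function $\Psi$, all $N!$ terms of the determinant in \eqref{density} contribute equally. Therefore
\begin{equation}\label{average}
\E[\Psi]=\frac{N!}{\mathcal{Z}_N}\int_{I^N}\Psi(x)\,\Delta_N(x)\prod_{n=1}^N\varphi_n(x_n)\,dx_n .
\end{equation}

\subsection{Giambelli compatibility and balanced ratios}
The Schur polynomial of a Young diagram $\lambda$ is $s_\lambda(x)=\det[x_n^{\lambda_k+N-k}]_{k,n=1}^N/\Delta_N(x)$ if $\lambda$ has at most $N$ rows, and is zero otherwise. In Frobenius coordinates $\lambda=(p_1,\ldots,p_d|q_1,\ldots,q_d)$, the classical Giambelli formula \cite[Example I.3.9]{Mac} reads
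\begin{equation}\label{Giambelli}
s_\lambda=\det\left[s_{(p_i|q_j)}\right]_{i,j=1}^d ,
\end{equation}
where $(p|q)$ is the hook $(p+1,1^q)$.

\begin{thm}[{\cite[Theorem 2.2]{ASW}}]\label{ThmG}
Every polynomial ensemble is Giambelli compatible, that is, for all $\lambda$,
\[
\E[s_\lambda]=\det\left[\E[s_{(p_i|q_j)}]\right]_{i,j=1}^d .
\]
\end{thm}

\begin{thm}[{\cite[Theorem 2.3]{ASW}}]\label{ThmR}
In every polynomial ensemble, for pairwise distinct $y_1,\ldots,y_M\in\C\setminus\R$ and $z_1,\ldots,z_M\in\C$,
\[
\E\left[\prod_{m=1}^M\frac{D_N(z_m)}{D_N(y_m)}\right]
=\frac{\det\left[\dfrac{1}{y_i-z_j}\,\E\left[\dfrac{D_N(z_j)}{D_N(y_i)}\right]\right]_{i,j=1}^M}
{\det\left[\dfrac{1}{y_i-z_j}\right]_{i,j=1}^M}\ .
\]
\end{thm}

\subsection{Arbitrary ratios in invertible ensembles}
\begin{defn}[{\cite[Definition 2.4]{ASW}}]
A polynomial ensemble is \emph{invertible} if $\varphi_l(x)=\varphi(a_l,x)$, with $\varphi$ analytic and $a_1,\ldots,a_N$ real, and if there are monic polynomials $\pi_k$ of degree $k$, a contour $I'\subset\C$ and a function $F$ on $I'\times\C$ such that
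\begin{equation}\label{inv}
\int_I dx\,x^k\varphi(a,x)=\pi_k(a),\qquad
\int_{I'}ds\,F(s,z)\,\pi_k(s)=z^k,\qquad k=0,1,\ldots
\end{equation}
\end{defn}

Examples are the GUE and the chiral GUE with an external source, see \cite[Examples 2.6 and 2.8]{ASW}. We call the $a_n$ \emph{sources}. They are distinct, since otherwise the determinant in \eqref{density} would vanish. We put
\[
\cA=\{a_1,\ldots,a_N\},\qquad A(u)=\prod_{n=1}^N(u-a_n).
\]

\begin{thm}\label{Main}
Let the ensemble \eqref{density} be invertible, and let $M\ge0$ and $0\le L\le N$. Let $z_1,\ldots,z_M\in\C$ be pairwise distinct and let $y_1,\ldots,y_L\in\C\setminus\R$. Then for every integer $r$ with $0\le r\le N-L$,
\begin{equation}\label{mainformula}
\begin{split}
\E\left[\frac{\prod_{m=1}^MD_N(z_m)}{\prod_{l=1}^LD_N(y_l)}\right]
={}&\frac{(-1)^{L(L-1)/2}}{L!\,\Delta_M(z)}
\left[\prod_{j=1}^M\int_{I'}ds_j\,F(s_j,z_j)A(s_j)\right]\Delta_M(s)\\
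&\times\left[\prod_{l=1}^L\int_Idv_l\left(\frac{v_l}{y_l}\right)^{r}
\frac{\prod_{m=1}^M(z_m-v_l)}{\prod_{j=1}^L(y_j-v_l)}\right]\Delta_L(v)\\
&\times\left[\prod_{l=1}^L\oint_{C_l}\frac{du_l}{2\pi i}\,
\frac{\varphi(u_l,v_l)}{A(u_l)\prod_{j=1}^M(s_j-u_l)}\right]\Delta_L(u),
\end{split}
\end{equation}
where each $C_l$ winds once counter-clockwise around $a_1,\ldots,a_N$ and encloses no other singularity.
\end{thm}

\begin{rem}
Theorem 2.9 of \cite{ASW} is the case $r=N-L$, with all $y_l$ and $z_m$ distinct. As in the proof given there, the $u$-integrals are done first and collect only the residues at the sources, so the $s_j$ lie outside $C_l$. One may take for $C_l$ a union of small circles depending on $s$. The null set where some $s_j$ lies in $\cA$ is disregarded.
\end{rem}

\section{Proof of Theorems \ref{ThmG} and \ref{ThmR}}\label{S:3}

The points $x_1,\ldots,x_N$ are almost surely distinct. Let $\Pi f$ be the random polynomial of degree less than $N$ that agrees with a function $f$ at these points. The following lemma is a version for polynomial ensembles of the mean projection theorem of Kassel and L\'evy \cite[Theorem 2.2]{KL}, which concerns orthogonal projection kernels. Bordered determinants as in its proof were used for ratios of characteristic polynomials by Kieburg and Guhr \cite{KG}.

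\begin{lem}\label{minors}
Let $f_1,\ldots,f_d$ be functions on $I$ with all $f_i\varphi_n$ integrable. Let $\Lambda_1,\ldots,\Lambda_d$ be linear forms on the polynomials of degree less than $N$, and let $c=[c_{ij}]$ be a constant $d\times d$ matrix. Then $X_{ij}=c_{ij}-\Lambda_j(\Pi f_i)$ satisfies
\[
\E\left[\det[X_{ij}]_{i,j=1}^d\right]=\det\left[\E[X_{ij}]\right]_{i,j=1}^d .
\]
\end{lem}

\begin{proof}
With $1\le k,n\le N$, put $U=[f_i(x_n)]_{i,n}$, $V=[x_n^{N-k}]_{k,n}$ and $W=[\Lambda_j(t^{N-k})]_{k,j}$. Row $i$ of $UV^{-1}$ lists the coefficients of $\Pi f_i$. Hence $X=c-UV^{-1}W$, and by the Schur complement formula
\[
\Delta_N(x)\det X=\det\begin{pmatrix}c&U\\W&V\end{pmatrix}.
\]
Each $x_n$ occurs in one column only. The integration in \eqref{average} thus replaces $U$ and $V$ by $H=[\int_If_i\varphi_n]$ and $G=[\int_Ix^{N-k}\varphi_n]$. In the same way $\mathcal{Z}_N=N!\det G$. Therefore
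\[
\E[\det X]=\frac{1}{\det G}\det\begin{pmatrix}c&H\\W&G\end{pmatrix}=\det\left[c-HG^{-1}W\right].
\]
The case $d=1$ identifies the entries of the last matrix as $\E[X_{ij}]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmG}]
For $q<N$, Cramer's rule gives the coefficient of $t^{N-1-q}$ in $\Pi(t^{N+p})$: replace row $q+1$ of $V$ by $(x_n^{N+p})_n$, take the determinant and divide by $\Delta_N(x)$. Moving this row to the top shows that the coefficient is $(-1)^qs_{(p|q)}(x)$. For $q\ge N$ both quantities are zero.

Take $c=0$ and $f_i(t)=t^{N+p_i}$, and let $\Lambda_j$ be $(-1)^{q_j+1}$ times the coefficient of $t^{N-1-q_j}$. Then $X_{ij}=s_{(p_i|q_j)}$, and $\det X=s_\lambda$ by \eqref{Giambelli}. Now apply Lemma \ref{minors}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmR}]
Take $f_i(t)=1/(y_i-t)$, $c_{ij}=f_i(z_j)$ and $\Lambda_j(P)=P(z_j)$. The function $(1-D_N(t)/D_N(y_i))/(y_i-t)$ is a polynomial of degree less than $N$ and agrees with $f_i$ at every $x_n$, so it is $\Pi f_i$. It follows that
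\[
X_{ij}=\frac{1}{y_i-z_j}\,\frac{D_N(z_j)}{D_N(y_i)},\qquad
\det X=\det\left[\frac1{y_i-z_j}\right]\prod_{m=1}^M\frac{D_N(z_m)}{D_N(y_m)} .
\]
Apply Lemma \ref{minors} and divide by the Cauchy determinant, which is non-zero.
\end{proof}

\section{Proof of Theorem \ref{Main}}\label{S:4}

For a set of sources $B=\{b_1,\ldots,b_K\}\subseteq\cA$ and a rational function $h$ without real poles, define
\begin{equation}\label{bracket}
\langle h\rangle_B=\int_{I^K}\frac{\Delta_K(x)}{\Delta_K(b)}\prod_{k=1}^Kh(x_k)\,\varphi(b_k,x_k)\,dx_k,
\qquad\langle h\rangle_\emptyset=1 .
\end{equation}
This does not depend on the numbering of $B$. Every integrand below is a finite sum of products of integrable functions of one variable, so the order of integration is immaterial.

The first lemma deals with the numerators. Its proof is the one in \cite{ASW}.

\begin{lem}\label{products}
For $h_0(x)=\prod_{m=1}^M(z_m-x)$ we have
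\[
\langle h_0\rangle_B=\frac{1}{\Delta_M(z)}
\left[\prod_{j=1}^M\int_{I'}ds_j\,F(s_j,z_j)\prod_{b\in B}(s_j-b)\right]\Delta_M(s).
\]
\end{lem}

\begin{proof}
We have $\Delta_M(z)\Delta_K(x)\prod_kh_0(x_k)=\Delta_{M+K}(z,x)$, a determinant with columns $(z_j^p)_p$ and $(x_k^p)_p$, where $p=M+K-1,\ldots,0$. By \eqref{inv}, integration against $\varphi(b_k,x_k)$ turns the column $(x_k^p)_p$ into $(\pi_p(b_k))_p$, while $(z_j^p)_p$ is the integral of $(\pi_p(s_j))_p$ against $F(s_j,z_j)$. Hence, by \eqref{Vdm},
\[
\Delta_M(z)\Delta_K(b)\,\langle h_0\rangle_B
=\left[\prod_{j=1}^M\int_{I'}ds_j\,F(s_j,z_j)\right]\Delta_{M+K}(s,b).
\]
Finally, $\Delta_{M+K}(s,b)=\Delta_M(s)\Delta_K(b)\prod_{j,k}(s_j-b_k)$.
\end{proof}

The second lemma trades one denominator for one source.

\begin{lem}\label{deletion}
For $y\in\C\setminus\R$ and an integer $0\le r<K=|B|$,
\[
\left\langle\frac{h(x)}{y-x}\right\rangle_B
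=\sum_{u\in B}\frac{\langle h\rangle_{B\setminus\{u\}}}{\prod_{b\in B\setminus\{u\}}(u-b)}
\int_Idv\left(\frac vy\right)^r\frac{h(v)}{y-v}\,\varphi(u,v).
\]
\end{lem}

\begin{proof}
Lagrange interpolation of the polynomial $y^r$ at $x_1,\ldots,x_K$, divided by $y^r\prod_i(y-x_i)$, reads
\[
\prod_{i=1}^K\frac1{y-x_i}=\sum_{k=1}^K\frac{(x_k/y)^r}{y-x_k}\prod_{i\ne k}\frac1{x_k-x_i}.
\]
Multiply by $\Delta_K(x)/\Delta_K(b)=\prod_{i<j}\frac{x_i-x_j}{b_i-b_j}$, each factor of which is symmetric in $i$ and $j$. In the $k$-th term all differences $x_k-x_i$ cancel, leaving
\[
\frac{(x_k/y)^r}{y-x_k}\ \prod_{i\ne k}\frac1{b_k-b_i}\ \prod_{\substack{i<j\\ i,j\ne k}}\frac{x_i-x_j}{b_i-b_j}.
\]
For this term the integral \eqref{bracket} factorises. The variable $x_k$ gives the integral over $v$ with $u=b_k$, and the other variables give $\langle h\rangle_{B\setminus\{b_k\}}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
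Put $h_l(x)=h_0(x)/\prod_{j\le l}(y_j-x)$. By \eqref{average}, the left hand side of \eqref{mainformula} is $\langle h_L\rangle_\cA/\langle1\rangle_\cA$, and $\langle1\rangle_\cA=1$ by Lemma \ref{products} with $M=0$.

\medskip
\noindent\textit{Step 1.} Use Lemma \ref{deletion} to remove $y_L,y_{L-1},\ldots,y_1$ in turn, and call the deleted sources $u_L,u_{L-1},\ldots,u_1$. When $y_l$ is removed, the current set is $B=\cA\setminus\{u_{l+1},\ldots,u_L\}$. It has $N-L+l>r$ elements, and
\[
\frac{1}{\prod_{b\in B\setminus\{u_l\}}(u_l-b)}=\frac{\prod_{k>l}(u_l-u_k)}{A'(u_l)} .
\]
The numerators multiply to $\Delta_L(u)$, so
\[
\langle h_L\rangle_\cA=\sum_{\substack{u_1,\ldots,u_L\in\cA\\ \text{distinct}}}
\langle h_0\rangle_{\cA\setminus\{u_1,\ldots,u_L\}}\,\Delta_L(u)
\prod_{l=1}^L\int_Idv_l\left(\frac{v_l}{y_l}\right)^rh_l(v_l)\,\frac{\varphi(u_l,v_l)}{A'(u_l)} .
\]
Insert Lemma \ref{products}, in which the product over the remaining sources is $A(s_j)/\prod_l(s_j-u_l)$. This gives
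\begin{equation}\label{unsym}
\begin{split}
\langle h_L\rangle_\cA={}&\frac1{\Delta_M(z)}\left[\prod_{j=1}^M\int_{I'}ds_j\,F(s_j,z_j)A(s_j)\right]\Delta_M(s)\\
&\times\left[\prod_{l=1}^L\int_Idv_l\left(\frac{v_l}{y_l}\right)^rh_l(v_l)\right]\Phi(s,v),
\end{split}
\end{equation}
where
\[
\Phi(s,v)=\sum_{u_1,\ldots,u_L\in\cA}\Delta_L(u)\prod_{l=1}^L\frac{\varphi(u_l,v_l)}{A'(u_l)\prod_{j=1}^M(s_j-u_l)} .
\]
The $u_l$ need no longer be distinct, because $\Delta_L(u)$ vanishes on the added terms. By the residue theorem, $\Phi(s,v)$ is the last line of \eqref{mainformula}.

\medskip
\noindent\textit{Step 2.} Write $h_l=h_LQ_l$ with $Q_l(x)=\prod_{j>l}(y_j-x)$. As functions of $v_1,\ldots,v_L$, the product $\prod_l(v_l/y_l)^rh_L(v_l)$ is symmetric and $\Phi(s,v)$ is antisymmetric. In \eqref{unsym} we may therefore replace $\prod_lQ_l(v_l)$ by its antisymmetrisation
\[
\frac1{L!}\det\left[Q_l(v_k)\right]_{l,k=1}^L=\frac{(-1)^{L(L-1)/2}}{L!}\,\Delta_L(v).
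\]
The equality is \eqref{Vdm}, since $(-1)^{L-l}Q_l$ is monic of degree $L-l$. This turns \eqref{unsym} into \eqref{mainformula}.
\end{proof}

\section{Special cases}\label{S:5}

The choice $r=0$ removes the factors $(v_l/y_l)^{N-L}$ that appear in \cite{ASW}. For $M=0$ and $L=1$ it gives
\[
\E\left[\frac1{D_N(y)}\right]=\int_I\frac{dv}{y-v}\oint_C\frac{du}{2\pi i}\,\frac{\varphi(u,v)}{A(u)} .
\]
With $\varphi(a,x)=e^{-x-a}I_0(2\sqrt{ax})$ this is the formula of \cite[Section 3.2]{FGS}. In \cite[Proposition 5.1]{ASW} a separate argument was used to pass between the forms with $r=0$ and $r=N-1$.

For $M=L=1$ and $r=0$ we obtain
\[
\E\left[\frac{D_N(z)}{D_N(y)}\right]=\int_Idv\,\frac{z-v}{y-v}\,K_N(z,v),
\]
where
\[
K_N(z,v)=\int_{I'}ds\,F(s,z)A(s)\oint_C\frac{du}{2\pi i}\,\frac{\varphi(u,v)}{(s-u)A(u)}
\]
is the correlation kernel found in \cite[Proposition 2.10]{ASW}.

\end{document}
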